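\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A polynomial exponent in the approximation principle for congruence subgroups}
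\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected semisimple group over $\Q$ with a fixed $\Z$-model. Finis and Lapid showed that an open subgroup of $G(\Z_p)$ of level $p^n$ lies, up to bounded index, in a proper connected algebraic subgroup modulo $p^{\lceil\varepsilon n\rceil}$, where $\varepsilon>0$ is an unspecified constant depending on $G$ and the model. We show that one can take $\varepsilon^{-1}=(\dim G+1)h$, where $h$ is the largest Coxeter number of a simple factor of $G$.

We also show that the exponent has to decay with the rank, which settles two questions left open by Finis and Lapid. If $G$ is $\Q$-simple with $f$ absolutely simple factors, then the optimal exponent lies between $1/(fh^3)$ and $1/(fh)$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the distance from an open subgroup of $G(\Z_p)$ to the proper algebraic subgroups of $G$, where $G$ is a semisimple group over $\Q$ with a fixed $\Z$-model. Write $\K_p(p^n)$ for the principal congruence subgroups of $\K_p=G(\Z_p)$. For simply connected $G$, the approximation theorem of Finis and Lapid \cite[Theorem 3.1]{FL} provides constants $J$ and $\varepsilon>0$, independent of $p$, such that every open subgroup of level $p^n$ has a subgroup of index at most $J$ inside
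\[
(X(\Q_p)\cap\K_p)\,\K_p(p^{\lceil\varepsilon n\rceil})
\]
for some proper connected $\Q_p$-subgroup $X$ of $G$.

Their proof says little about $\varepsilon$. It combines a pigeonhole argument, which loses a factor exponential in $\dim G$, with Greenberg's lifting theorem \cite{Gr}, which contributes a further unspecified factor. They introduce the optimal asymptotic exponent $\varepsilon_G$ (see \S\ref{sub:setup}) and show that $\varepsilon_G\le\frac12$, with equality for $\SL(2)$. They leave open whether $\varepsilon_G=\frac12$ for every $G$, and whether $\varepsilon_G$ is at least bounded away from zero \cite[Remark 2.3]{FL}.

Our main result (Theorem \ref{thm:main}) is that the approximation theorem holds, for all $p$ and $n$, with
\[
\varepsilon=\frac1{(\dim G+1)h},
\]
where $h$ is the largest Coxeter number of a simple factor of $G_{\bar\Q}$. This exponent depends only on the root system. In the opposite direction, we construct subgroups which show that both questions above have a negative answer (Theorem \ref{thm:upper}). If $G$ is $\Q$-simple and $G_{\bar\Q}$ has $f$ simple factors, the two results give
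\[
\frac1{fh^3}\le\varepsilon_G\le\frac1{fh}.
\]
For example, $N^{-3}\le\varepsilon_{\SL(N)}\le N^{-1}$. For the restriction of scalars of $\SL(2)$ from a number field of degree $f$ we get $(6f+2)^{-1}\le\varepsilon_G\le(2f)^{-1}$. Thus the order of magnitude in $f$ is determined, and the dependence on $h$ is polynomial. We do not determine the correct power of $h$. We show in \S\ref{sec:upper} that a bound $\varepsilon_{\SL(N)}\gg N^{-1}$ would imply a linear bound in Paz's problem on the length of matrix algebras, which appears to be open.

The reduction to a statement on Lie lattices is carried out in \S\ref{sec:main}, along the lines of \cite{FL}. It rests on the correspondences between subgroups and subalgebras established there and in \cite{Il,No}. The new argument is in \S\ref{sec:lattices}. By the Ax--Kochen--Ershov principle we may work over $k((t))$ with $k$ of characteristic zero. We do not try to lift an approximate subalgebra. Instead we enlarge the given lattice in steps. At each step we split off a reductive part and divide its complement by the largest possible (fractional) power of $t$, which forces the reductive part to grow. The losses incurred in the successive steps are added rather than multiplied, and this accounts for the polynomial bound. The process ends with a self-dual lattice, whose position relative to the standard one is controlled by a parabolic subalgebra.

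The rescaling step is a relative form of the normalization of a set of matrices by its non-archimedean joint spectral radius, for which see Breuillard \cite{Br}. The examples of \S\ref{sec:upper} come from the principal gradation of an affine Lie algebra \cite{Ka}. Archimedean statements on approximate subalgebras, with unspecified exponents, appear in \cite[\S7]{EMV} and \cite{dS}; see also \cite{LMMSW}. For $\SL(2)$ over number fields, Zhao \cite{Zh} has recently obtained explicit exponents in an orbit counting estimate related to the applications in \cite{FL}. We are not aware of an earlier explicit exponent in the approximation theorem itself for any group other than $\SL(2)$.

\section{The approximation theorem}\label{sec:main}

\subsection{The setup and statement of the results}\label{sub:setup}

Let $G\ne1$ be a connected semisimple group over $\Q$, embedded in $\GL(N_0)$ over $\Q$. Set $\K_p=G(\Q_p)\cap\GL(N_0,\Z_p)$. Let $\K_p(p^m)$ be the group of elements of $\K_p$ congruent to $1$ modulo $p^m$, with the convention that $\K_p(p^m)=\K_p$ for $m\le0$. An open subgroup $H\subset\K_p$ has \emph{level} $p^n$ if $n\ge0$ is minimal with $\K_p(p^n)\subset H$. We put $p'=p$ for odd $p$, and $p'=4$ for $p=2$.

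Let $\g_\Z=\Lie G\cap\lie{gl}(N_0,\Z)$ and $\g_R=\g_\Z\otimes R$ for any ring $R$. A \emph{Lie lattice} over a valuation ring is a free submodule of full rank which is closed under the bracket. The level of a Lie lattice in $\g_{\Z_p}$ is defined using the submodules $p^n\g_{\Z_p}$.

Throughout, $d=\dim G$, the number $h$ is the largest Coxeter number of a simple factor of $G_{\bar\Q}$, and
\[
C=(d+1)h.
\]
In this section and in \S\ref{sec:upper}, $X$ denotes a proper connected algebraic subgroup of $G$ defined over $\Q_p$, and we write
\[
X_p(m)=(X(\Q_p)\cap\K_p)\,\K_p(p^m).
\]
Constants, and the meaning of ``$p$ large'', depend only on $G$ and its embedding.

\begin{theorem}\label{thm:main}
There is a constant $J$ with the following property. Let $p$ be any prime and $H\subset\K_p$ an open subgroup of level $p^n$. Assume that $G$ is simply connected or that $n\ge2$. Then there exists $X$ such that
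\[
[H:H\cap X_p(\lceil n/C\rceil)]\le J.
\]
\end{theorem}

For subgroups of $\K_p(p')$ we have the following variant.

\begin{theorem}\label{thm:prop}
There are integers $c_p\ge0$, equal to zero for almost all $p$, such that every open subgroup $H\subset\K_p(p')$ of level $p^n$ is contained in $X_p(\lceil n/C\rceil-c_p)$ for some $X$.
\end{theorem}

The next result will be proved in \S\ref{sec:upper}.

\begin{theorem}\label{thm:upper}
Suppose that $\g_{\bar\Q}$ has $f$ mutually isomorphic simple ideals, of Coxeter number $h_0$. Then for infinitely many primes $p$ and every $m\ge1$ there is an open subgroup of $\K_p(p)$ of level $p^{fh_0m}$ which is not contained in $X_p(m+1)$ for any $X$.
\end{theorem}

Following \cite[Remark 2.3]{FL}, let $\nu(n)$ be the largest integer $\nu$ such that, for every $p$, every open subgroup of $\K_p(p')$ of level $p^n$ lies in some $X_p(\nu)$. Set $\varepsilon_G=\liminf\nu(n)/n$.

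\begin{corollary}
We have $1/C\le\varepsilon_G\le1/(fh_0)$ for any $f$ and $h_0$ as in Theorem \ref{thm:upper}. The same bounds hold for the supremum of the exponents which can replace $1/C$ in Theorem \ref{thm:main}. In particular, $\varepsilon_G=\frac12$ is possible only if $G$ is absolutely simple of type $A_1$. If $G$ is $\Q$-simple with $f$ absolutely simple factors, then $1/(fh^3)\le\varepsilon_G\le1/(fh)$.
\end{corollary}

\begin{proof}
The bounds for $\varepsilon_G$ follow from Theorems \ref{thm:prop} and \ref{thm:upper}. For the second assertion, note that a pro-$p$ group has no proper open subgroup of index at most $J$ once $p>J$. Finally, a simple Lie algebra of rank $r$ and Coxeter number $h$ has dimension $r(h+1)\le h^2-1$. Hence $d+1\le fh^2$ in the $\Q$-simple case.
\end{proof}

\subsection{Subgroups and Lie lattices}

We recall the facts that we need from \cite{FL}, using the numbering of the arXiv version.

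\begin{enumerate}
\item[(a)] The maps $\exp$ and $\log$ are mutually inverse bijections between $p'\g_{\Z_p}$ and $\K_p(p')$. For $p^m\ge p'$ they match cosets of $p^m\g_{\Z_p}$ with cosets of $\K_p(p^m)$, and they match $\Lie X\cap p'\g_{\Z_p}$ with $X(\Q_p)\cap\K_p(p')$ \cite[Proposition 2.10]{FL}. Thus, for $H\subset\K_p(p')$ and $p^m\ge p'$,
\begin{equation}\label{eq:dictionary}
H\subset X_p(m)\iff\log H\subset\Lie X+p^m\g_{\Z_p}.
\end{equation}

\item[(b)] There is an integer $N$ such that every open subgroup $H\subset\K_p(p')$ has an open subgroup $V$ which contains all $p^N$-th powers of elements of $H$ and for which $\log V$ is a Lie lattice \cite[Lemma 2.5, Proposition 2.10]{FL}. For $p\ge d$, the logarithm gives a level-preserving bijection between open subgroups of $\K_p(p)$ and Lie lattices in $p\g_{\Z_p}$ (\cite{Il}, \cite[Remark 2.11]{FL}). For these $p$ we take $N=0$.

\item[(c)] Every proper subalgebra of $\g_{\Q_p}$ is contained in $\Lie X$ for some $X$ \cite[Corollary 7.9]{Bo}.

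\item[(d)] Call a matrix over $\Z_p$ residually nilpotent (resp., unipotent) if its reduction modulo $p$ is nilpotent (resp., unipotent). For $p>2N_0$, $\exp$ and $\log$ are mutually inverse bijections between these two sets, and they preserve congruences modulo $p^m$ for all $m\ge1$. If $y\in\Lie X$ is residually nilpotent, then $\exp y\in X(\Q_p)$ \cite[Lemmas 2.6 and 3.10]{FL}.

\item[(e)] Let $p$ be large and $H\subset\K_p$ open. Let $H^+$ be the normal subgroup of $H$ generated by its residually unipotent elements, and $\mathbf L(H)$ the $\Z_p$-span of their logarithms. Then $H=H_1H^+$ for a finite subgroup $H_1$ of order prime to $p$ \cite[\S3.3]{FL}. Moreover, $\mathbf L(H)$ is a Lie lattice in $\g_{\Z_p}$ and $\mathbf L(H)\cap p\g_{\Z_p}=\log(H\cap\K_p(p))$ \cite[Proposition 4.7, (4.1a)]{FL}. Hence, if $H$ has level $p^n$ with $n\ge2$, so does $\mathbf L(H)$. For simply connected $G$ this also holds when $n=1$ \cite[Theorem 4.3]{FL}.
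\end{enumerate}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:prop}}

Let $\cO$ be a valuation ring with fraction field $F$. By an \emph{\'etale subalgebra} of $\End(\g_\cO)$ we mean a commutative unital $\cO$-subalgebra $B$ which is free of finite rank and has unit discriminant. We attach to it the abelian subalgebra
\[
\lie z_B=\{y\in\g_F:\ad y\in FB\}.
\]
Both theorems are consequences of the following statement on Lie lattices.

\begin{theorem}\label{thm:lie}
Let $M\subset\g_{\Z_p}$ be a Lie lattice of level $p^n$.
\begin{enumerate}
\item There is a proper subalgebra $I\subset\g_{\Q_p}$ with $M\subset I+p^{\lceil n/C\rceil-c'_p}\g_{\Z_p}$. Here $c'_p\ge0$ is an integer independent of $M$, and $c'_p=0$ for almost all $p$.
\item Let $p$ be large and let $B\subset\End(\g_{\Z_p})$ be an \'etale subalgebra with $BM\subset M$. Then there is a proper subalgebra $I\supset\lie z_B$ with $M\subset I+p^{\lceil n/C\rceil}\g_{\Z_p}$.
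\end{enumerate}
\end{theorem}

We postpone the proof to \S\ref{sec:lattices} and first draw the consequences.

\begin{proof}[Proof of Theorem \ref{thm:prop}]
Let $V$ and $N$ be as in (b), and set $c_p=c'_p+N$ and $m=\lceil n/C\rceil-c_p$. We may assume that $p^m\ge p'$, since otherwise any $X$ will do. The Lie lattice $\log V$ has level at least $p^n$ and contains $p^N\log H$. By Theorem \ref{thm:lie} and (c), there is an $X$ with $\log H\subset\Lie X+p^m\g_{\Z_p}$. Now apply \eqref{eq:dictionary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $n\ge1$. Put $m=\lceil n/C\rceil$. The group $H\cap\K_p(p')$ has level at least $p^n$, so it lies in some $X_p(m-c_p)$. Therefore
\[
[H:H\cap X_p(m)]\le[\K_p:\K_p(p')]\,[\K_p(p^{m-c_p}):\K_p(p^m)]\le[\K_p:\K_p(p')]\,p^{c_pN_0^2}.
\]
This takes care of any finite set of primes.

Let now $p$ be large and write $H=H_1H^+$ as in (e). By Jordan's theorem, $H_1$ has an abelian subgroup $A$ of bounded index. Let $B$ be the $\Z_p$-span of $\Ad(A)$ in $\End(\g_{\Z_p})$. Since $p\nmid|A|$, the ring $\Z_p[A]$ is a product of unramified extensions of $\Z_p$. Its torsion-free quotient $B$ is therefore \'etale. It preserves $M=\mathbf L(H)$, which has level $p^n$. By Theorem \ref{thm:lie} and (c), there is an $X$ with
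\[
\lie z_B\subset\Lie X,\qquad M\subset\Lie X+p^m\g_{\Z_p}.
\]

If $x\in H$ is residually unipotent, then $\log x$ is congruent modulo $p^m$ to an element $y$ of $\Lie X\cap\g_{\Z_p}$. This $y$ is residually nilpotent, and (d) gives $x\in(\exp y)\K_p(p^m)\subset X_p(m)$. Hence $H^+\subset X_p(m)$.

Let $D$ be the algebraic subgroup of $G_{\Q_p}$ defined by the condition that $\Ad g$ lies in the linear span of $B$. It contains $A$ and has Lie algebra $\lie z_B$, so $D^\circ\subset X$. It is cut out by linear equations in the entries of $\Ad g$, so B\'ezout's theorem bounds $[D:D^\circ]$ in terms of $G$. Thus $(A\cap D^\circ(\Q_p))H^+$ has bounded index in $H$ and is contained in $X_p(m)$.
\end{proof}

\section{Lie lattices over fields of Laurent series}\label{sec:lattices}

\subsection{Reduction to residue characteristic zero}

Let $k$ be any field of characteristic zero, $K=k((t))$ and $\Lambda=\g_{k[[t]]}$.

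\begin{theorem}\label{thm:laurent}
Let $M\subset\Lambda$ be a Lie lattice containing $t^n\Lambda$ but not $t^{n-1}\Lambda$, and let $B\subset\End(\Lambda)$ be an \'etale subalgebra with $BM\subset M$. Then there is a proper subalgebra $I\subset\g_K$ containing $\lie z_B$ such that $M\subset I+t^{\lceil n/C\rceil}\Lambda$.
\end{theorem}

To pass from $K$ to $\Q_p$ we use the Ax--Kochen--Ershov principle \cite{AK,Er} (see also \cite{vdD}): two henselian valued fields of residue characteristic zero are elementarily equivalent if their residue fields and their value groups are.

\begin{proof}[Proof of Theorem \ref{thm:lie}, assuming Theorem \ref{thm:laurent}]
Consider the following assertion $\Phi$ about a valued field $(F,\cO)$.
\begin{quote}
For every Lie lattice $M\subset\g_\cO$ and every \'etale subalgebra $B\subset\End(\g_\cO)$ preserving $M$, there are a proper subalgebra $I\supset\lie z_B$ of $\g_F$ and an element $0\ne c\in\cO$ with $M\subset I+c\g_\cO$ and $c^C\g_\cO\subset M$.
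\end{quote}
Describing $M$, $B$ and $I$ by bases, we see that $\Phi$ is a first-order sentence. Let $\Phi_0$ be its special case $B=\cO$. By Theorem \ref{thm:laurent}, $\Phi$ holds in every $k((t))$. A non-principal ultraproduct of the fields $\Q_p$ over distinct primes is elementarily equivalent to such a field. Hence $\Phi$ holds in $\Q_p$ for almost all $p$. This gives the second assertion, and the first with $c'_p=0$ for almost all $p$.

It remains to find $c'_p$ for a fixed $p$. Note that $\Phi_0$ holds in the Puiseux field $\bigcup_ek((t^{1/e}))$, because every Lie lattice is defined over one of the fields in the union. All non-trivial divisible ordered abelian groups are elementarily equivalent. So $\Phi_0$ holds in every henselian field of residue characteristic zero with non-trivial divisible value group.

Suppose that for every $i\ge1$ there is a Lie lattice $M_i\subset\g_{\Z_p}$, of level $p^{n_i}$, for which the first assertion fails with $c'_p=i$. Let $\cO_1$ be a non-principal ultrapower of $\Z_p$, and $M\subset\g_{\cO_1}$ the ultraproduct of the $M_i$. The valuation ring $\cO=\cO_1[1/p]$ is henselian, being a coarsening of $\cO_1$. Its residue characteristic is zero, and its value group ${}^*\Z/\Z$ is non-trivial and divisible. Apply $\Phi_0$ to $\cO M$. The two resulting inclusions involve only finitely many elements of $\cO$, so there is an ordinary integer $j\ge0$ with
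\[
M\subset I+p^{-j}c\,\g_{\cO_1},\qquad p^jc^C\g_{\cO_1}\subset M.
\]
By \L o\'s's theorem, for infinitely many $i$ there are a proper subalgebra $I_i$ and an integer $m_i$ with $M_i\subset I_i+p^{m_i-j}\g_{\Z_p}$ and $Cm_i+j\ge n_i$. Then $m_i-j\ge\lceil n_i/C\rceil-2j$, which is a contradiction for $i\ge2j$.
\end{proof}

\subsection{Frames}

For the rest of this section we work over $E=k((u))$, where $u^e=t$. We write $\cO=k[[u]]$ and normalize the valuation by $v(t)=1$. For $s\in\frac1e\Z$ put $t^s=u^{es}$. We will replace $e$ by a multiple finitely many times, keeping the same letters for lattices after base change.

The decomposition $\g_E=\bigoplus_{0\le a<e}u^a\g_K$ is a $\Z/e\Z$-grading. It amounts to an action of the $k$-group $\mu_e$ on the $k$-Lie algebra $\g_E$. A $k$-subspace is called \emph{homogeneous} if it is compatible with this grading, i.e., stable under $\mu_e$. A homogeneous $E$-subspace is defined over $K$. Orthogonal complements and dual lattices refer to the Killing form of $\g_E$. Note that $\Lambda$ is self-dual.

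\begin{definition}
A \emph{frame} is a $k$-subalgebra $\fr\subset\g_E$ for which there is a $k$-subspace $V$ such that $\g_E=V\otimes_kE$, $[\fr,V]\subset V$, and $\ad\fr|_V$ is the Lie algebra of a connected reductive $k$-subgroup $R\subset\GL(V)$.

A frame $\fr$ contained in a Lie lattice $M$ is a \emph{Levi frame} of $M$ if
\[
\tr(\ad y_1\cdots\ad y_j)\in u\cO
\]
whenever $y_1,\dots,y_j\in M$ and at least one $y_i$ lies in $\fr^\perp$.
\end{definition}

We allow $\fr=0$. Both notions are preserved when $e$ is enlarged. If $\fr$ is a frame, then $\g_E$ is a direct sum of copies of the $R$-module $V$. Hence every $\fr$-stable $k$-subspace of $\g_E$ is a semisimple rational $R$-module. On $\fr$ the Killing form of $\g_E$ agrees with the trace form of $V$, so it is $k$-valued and non-degenerate. In particular $\dim_E(E\fr)=\dim_k\fr$. For every Lie lattice $M\supset\fr$ the Killing form is $\cO$-valued on $M$, and therefore
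\begin{equation}\label{eq:split}
M=\cO\fr\oplus(\fr^\perp\cap M).
\end{equation}

The \'etale algebra in Theorem \ref{thm:laurent} enters only through the following lemma.

\begin{lemma}\label{lem:etale}
For $M$ and $B$ as in Theorem \ref{thm:laurent} there is an abelian frame $\fr_0\subset\Lambda\cap\g_K$ with $K\fr_0=\lie z_B$ and $[\fr_0,M]\subset M$.
\end{lemma}

\begin{proof}
Here we take $e=1$. By Hensel's lemma, $B=B_0\otimes_kk[[t]]$ for an \'etale $k$-subalgebra $B_0$. Choose a $B_0$-stable complement $V$ to $t\Lambda$ in $\Lambda$, so that $\Lambda=V\otimes_kk[[t]]$. Set $\fr_0=\{y\in\g_K:\ad y\in B_0\}$. Then $\ad\fr_0$ preserves $V$, $M$ and $\Lambda$. Since $\Lambda$ is self-dual, it follows that $\fr_0\subset\Lambda$.

Let $k'/k$ be a finite Galois extension splitting $B_0$, and let $e_1,\dots,e_r$ be the primitive idempotents of $B_0\otimes k'$. Put $W_i=e_i\g_{k'((t))}$. An operator $\sum c_ie_i$ with $c_i\in k'((t))$ is a derivation if and only if $c_l=c_i+c_j$ whenever $e_l[W_i,W_j]\ne0$. These are linear equations with integer coefficients, and all derivations are inner. Hence $K\fr_0=\lie z_B$, and $\ad\fr_0\otimes k'$ is the Lie algebra of a subtorus of $\mathbb G_m^r$. This torus descends to $k$ because its Lie algebra does.
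\end{proof}

The main step towards Theorem \ref{thm:laurent} is the following proposition.

\begin{proposition}\label{prop:sandwich}
Let $M$ be a Lie lattice in $\g_K$ and $\fr_0\subset\g_K$ an abelian frame with $[\fr_0,M]\subset M$. Then, for a suitable $e$, there are a homogeneous self-dual Lie lattice $L\subset\g_E$ containing $\fr_0$, a proper subalgebra $\lie h\subset\g_K$ containing $\fr_0$, and $0\le\sigma\in\frac1e\Z$, such that
\[
t^{d\sigma}L\subset\cO M\subset(\lie h_E\cap L)+t^\sigma L.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:sandwich}}

We alternate between two operations on lattices. The first produces a Levi frame without changing the derived algebra. It uses Mostow's theorem (\cite{Mo}, \cite[Proposition 5.1]{BS}): in a linear algebraic group over $k$, every linearly reductive $k$-subgroup is contained in a Levi $k$-subgroup, i.e., in a complement to the unipotent radical.

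\begin{lemma}\label{lem:levi}
Let $M$ be a homogeneous Lie lattice and $\fr\subset M$ a homogeneous frame. Then there is a homogeneous frame $\fr'\supset\fr$ such that $M'=M+\cO\fr'$ is a homogeneous Lie lattice, $[M',M']=[M,M]$, and $\fr'$ is a Levi frame of $M'$.
\end{lemma}

\begin{proof}
For $j\ge1$ view $Q_j=M/u^jM$ as a finite-dimensional Lie algebra over $k$. Let $A_j\subset\GL_k(Q_j)$ be the smallest algebraic subgroup whose Lie algebra $\lie a_j$ contains $\ad Q_j$ \cite[\S7.1]{Bo}. It is connected, is normalized by $\mu_e$, and contains the image $R_j$ of $R$. By minimality, $A_j$ consists of $\cO$-linear automorphisms of the Lie algebra $Q_j$ and acts trivially on $Q_j/[Q_j,Q_j]$. Together with \cite[Corollary 7.9]{Bo} this gives
\begin{equation}\label{eq:hull}
\lie a_jQ_j\subset[Q_j,Q_j],\qquad[\lie a_j,\lie a_j]=\ad[Q_j,Q_j].
\end{equation}
By minimality again, reduction maps $A_{j+1}$ onto $A_j$. An element $g$ of the kernel is $\cO$-linear and trivial modulo $u^j$, so $(g-1)^2=0$. Hence the kernel is unipotent.

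Since $\fr$ is homogeneous, $\mu_e$ normalizes $R_j$. Apply Mostow's theorem to $R_1\rtimes\mu_e\subset A_1\rtimes\mu_e$. We obtain a Levi subgroup $S_1\supset R_1$ of $A_1$ which is normalized by $\mu_e$. Given $S_j$, apply the same argument to its preimage in $A_{j+1}$. We obtain a subgroup $S_{j+1}\supset R_{j+1}$ which is normalized by $\mu_e$ and maps isomorphically onto $S_j$. In this way the connected reductive group $S=S_1$ acts compatibly on all the $Q_j$. Its Lie algebra acts on $M=\varprojlim Q_j$ by $\cO$-linear derivations. These derivations are inner on $\g_E$, so they form $\ad\fr'$ for a $k$-subalgebra $\fr'\subset\g_E$. By construction $\fr'$ is homogeneous and contains $\fr$.

By complete reducibility we can choose compatible $S$-equivariant $k$-linear sections $Q_1\to Q_j$. Their limit embeds $Q_1$ as an $\fr'$-stable subspace $V\subset M$ with $M=V\otimes_k\cO$. Thus $\fr'$ is a frame.

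The first relation in \eqref{eq:hull} gives $[\fr',M]\subset[M,M]+u^jM$ for all $j$. The second gives $[\fr',\fr']\subset[M,M]+u^j\tilde M$ for all $j$, where $\tilde M$ is the lattice $\{y\in\g_E:[y,M]\subset M\}$. Since the $\cO$-module $[M,M]$ is closed, it contains $[\fr',M]$ and $[\fr',\fr']$. Hence $M'$ is a Lie lattice with $[M',M']=[M,M]$.

Finally, $M'$ acts on $Q_1$ through $\lie a_1=\Lie S\oplus\lie u$, where $\lie u$ is the Lie algebra of the unipotent radical of $A_1$. Traces of products of elements of $\ad M'$ can be computed modulo $u$ on $Q_1$. As $\lie u$ annihilates the composition factors of the $A_1$-module $Q_1$, a product of elements of $\lie a_1$ with a factor in $\lie u$ has trace zero. Let $y\in\fr'^\perp\cap M'$. The component in $\Lie S$ of the image of $y$ is then orthogonal to $\Lie S$ for the trace form of $Q_1$, so it vanishes. Thus $y$ maps into $\lie u$, and $\fr'$ is a Levi frame of $M'$.
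\end{proof}

The second operation rescales the complement of a Levi frame.

\begin{lemma}\label{lem:rescale}
Let $\fr$ be a homogeneous Levi frame of a homogeneous Lie lattice $M$, and assume that $\fr^\perp\ne0$. After enlarging $e$, there are $0<s\in\frac1e\Z$ and a homogeneous Lie lattice $M^*\supset M$ such that $\fr$ is not a Levi frame of $M^*$ and
\[
M\subset\cO\fr+t^sM^*,\qquad t^{ds}[M^*,M^*]\subset[M,M].
\]
\end{lemma}

\begin{proof}
Let $N=\fr^\perp\cap M$, a homogeneous submodule. Fix a $k$-basis of $\fr$ and an $\cO$-basis of $N$, and consider words $w$ in the operators $\ad y$, where $y$ runs over these bases. Let $\ell(w)$ be the number of letters of $w$ coming from $N$.

The $\Q$-algebra generated by the traces of words in finitely many generic matrices is finitely generated \cite[Theorem 3.4]{Pr}. It is graded by the degree in each letter. Hence there is a finite set $\mathcal W$ of words such that every $\tr w$ is a $\Q$-linear combination of products $\tr w_1\cdots\tr w_r$, with $w_i\in\mathcal W$ and $\sum\ell(w_i)=\ell(w)$. We may assume that $\mathcal W$ contains all words of length two. Set
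\[
s=\min\{v(\tr w)/\ell(w):w\in\mathcal W,\ \ell(w)>0\}.
\]
This is finite because the Killing form is non-degenerate on $\fr^\perp$. It is positive because $\fr$ is a Levi frame. Since $v$ is trivial on $\Q^\times$, we have $v(\tr w)\ge s\ell(w)$ for every word $w$.

Enlarge $e$ so that $es\in\Z$, and put $Y=\cO\fr+t^{-s}N$. Let $\mathcal A$ be the unital associative $\cO$-algebra generated by $\ad Y$. All its elements have trace in $\cO$. The algebra $E\mathcal A$ is generated by $\ad\g_E$, so it is semisimple and its trace form is non-degenerate. Now $\mathcal A$ contains a lattice of $E\mathcal A$ and lies in the dual of that lattice. It is therefore a finitely generated $\cO$-module. Hence the $\cO$-Lie algebra $M^*=\mathcal AY$ generated by $Y$ is a lattice, and it is clearly homogeneous.

By \eqref{eq:split} we have $M\subset M^*$ and $M\subset\cO\fr+t^sM^*$. A word attaining the minimum gives a product with unit trace and with a factor from $t^{-s}N\subset\fr^\perp\cap M^*$. So $\fr$ is not a Levi frame of $M^*$.

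It remains to compare the derived algebras. The $d$-dimensional Lie algebra $M^*/uM^*$ is generated by the image $U_1$ of $Y$, and $\dim U_1\ge2$ because $d>1$. The spaces $U_{j+1}=U_j+[U_1,U_j]$ increase strictly until they exhaust $M^*/uM^*$, so $U_{d-1}=M^*/uM^*$. By Nakayama's lemma, $M^*$ is spanned by brackets of at most $d-1$ elements of $Y$. Hence $[M^*,M^*]=[Y,M^*]$ is spanned by brackets of at least two and at most $d$ elements of $Y$. Since $t^sY\subset M$, we get $t^{ds}[M^*,M^*]\subset[M,M]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sandwich}]
The derived algebra of the Lie lattice $\cO M+\cO\fr_0$ lies in $\cO M$. Applying Lemma \ref{lem:levi} to this lattice and $\fr_0$, we obtain a lattice $M_1\supset\cO M$ with a Levi frame $\fr_1\supset\fr_0$ and $[M_1,M_1]\subset\cO M$.

Suppose that $(M_i,\fr_i)$ has been constructed and that $\fr_i^\perp\ne0$. Apply Lemma \ref{lem:rescale} to get $s_i$ and $M_i^*$. Then apply Lemma \ref{lem:levi} to $(M_i^*,\fr_i)$ to get $(M_{i+1},\fr_{i+1})$. We have $M_i\subset M_{i+1}$, $\fr_i\subset\fr_{i+1}$ and
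\begin{equation}\label{eq:step}
M_i\subset\cO\fr_i+t^{s_i}M_{i+1},\qquad t^{ds_i}[M_{i+1},M_{i+1}]\subset[M_i,M_i].
\end{equation}
Moreover $\fr_{i+1}\ne\fr_i$, since otherwise $M_{i+1}=M_i^*$ would have $\fr_i$ as a Levi frame. Frames have dimension at most $d$, so we reach an index $l$ with $\fr_l^\perp=0$. By \eqref{eq:split}, the lattice $L=M_l=\cO\fr_l$ is self-dual. As $\fr_l$ is a $k$-form of $\g_E$, we also have $[L,L]=L$.

Put $\sigma=s_1+\dots+s_{l-1}$. By induction, \eqref{eq:step} yields
\[
t^{d\sigma}L\subset[M_1,M_1]\subset\cO M\subset M_1\subset\cO\fr_{l-1}+t^\sigma L.
\]
The subalgebra $E\fr_{l-1}$ is homogeneous and contains $\fr_0$. It is proper: by construction if $l>1$, and because $\fr_0$ is abelian if $l=1$. We take $\lie h=E\fr_{l-1}\cap\g_K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:laurent}}

We still have to compare $L$ with $\Lambda$. The next lemma expresses the fact that two points of a Bruhat--Tits building lie in a common apartment. We give a direct proof which keeps track of the field of definition.

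\begin{lemma}\label{lem:parabolic}
Let $L$ be a homogeneous self-dual Lie lattice in $\g_E$, and let $\fr_0\subset\g_K$ be a frame contained in $L\cap\Lambda$. Let $\delta\in\frac1e\Z$ be minimal with $t^\delta L\subset\Lambda$. Then $t^\delta\Lambda\subset L$ and $\delta\ge0$. If $\delta>0$, then there are a proper subalgebra $\lie p\subset\g_K$ containing $\fr_0$ and $a\in\frac1e\Z$ such that
\[
L\subset\lie p_E+t^a\Lambda,\qquad a\ge\frac\delta{h-1}.
\]
\end{lemma}

\begin{proof}
Taking duals gives $t^\delta\Lambda\subset L$. Hence $t^{2\delta}L\subset L$ and $\delta\ge0$.

For $j\in\Z$ let $F_j$ be the image of $\Lambda\cap u^jL$ in $\bar\Lambda=\Lambda/u\Lambda$. This is a decreasing filtration with $[F_i,F_j]\subset F_{i+j}$. Choose a basis $(x_i)$ of $\Lambda$ such that $(u^{-j_i}x_i)$ is a basis of $L$. The dual basis $(x_i^*)$ is a basis of $\Lambda$, and $(u^{j_i}x_i^*)$ is a basis of $L$. So $F_j$ is spanned by the images of the $x_i$ with $j_i\ge j$, and also by those of the $x_i^*$ with $-j_i\ge j$. It follows that $F_j^\perp=F_{1-j}$.

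The Killing form of $\bar\Lambda$ thus induces perfect pairings between $\gr_j=F_j/F_{j+1}$ and $\gr_{-j}$. These pairings make up the Killing form of the graded Lie algebra $\gr=\bigoplus\gr_j$, which is therefore semisimple. The derivation of $\gr$ acting by $j$ on $\gr_j$ is then $\ad\bar z$ for a unique $\bar z$, and $\bar z\in\gr_0$ since $[\bar z,\bar z]=0$. By uniqueness, $\bar z$ is fixed by $\mu_e$. It also commutes with the image of $\fr_0$ in $\gr_0$.

The surjection $\Lambda\cap L\to\gr_0$ is equivariant for $\fr_0$ and $\mu_e$, and $\Lambda\cap L$ is a semisimple $\fr_0$-module. So we can lift $\bar z$ to an element $z\in\Lambda\cap L$ commuting with $\fr_0$. Replacing $z$ by its component of degree zero, we may assume that $z\in\g_K$.

The characteristic polynomial of $\ad z$ has coefficients in $k[[t]]$ and reduces to $\prod_j(T-j)^{\dim\gr_j}$. By Hensel's lemma, $\g_K=\bigoplus_{j\in\Z}\g_j$, where $\g_j$ is the part on which the eigenvalues of $\ad z$ have residue $j$. We have $[\g_i,\g_j]\subset\g_{i+j}$ and $\fr_0\subset\g_0$. The projections onto the $\g_j$ lie in $k[[t]][\ad z]$. Hence $\Lambda=\bigoplus\Lambda_j$ and $L=\bigoplus L_j$, with $\Lambda_j$ and $L_j$ lattices in $\g_j\otimes E$.

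All eigenvalues of $\ad z$ on $\bar\Lambda/F_j$ are integers less than $j$, so $\Lambda_j$ maps into $F_j$. This gives $\Lambda_j\subset u^jL_j+u\Lambda_j$, and therefore $\Lambda_j\subset u^jL_j$ by Nakayama's lemma. The Killing form puts $\Lambda_j$ in duality with $\Lambda_{-j}$, and $L_j$ with $L_{-j}$. Dualizing the inclusion for $-j$, we conclude that
\begin{equation}\label{eq:position}
L_j=u^{-j}\Lambda_j,\qquad e\delta=\max\{j:\g_j\ne0\}.
\end{equation}

Assume that $\delta>0$. Over $\bar K$ the grading $(\g_j)$ is defined by a semisimple element. Choose a Cartan subalgebra containing this element, and simple roots of non-negative degree. Let $\alpha$ be a simple root of maximal degree $b$. Every root has height at most $h-1$, so $0<e\delta\le(h-1)b$. A root in which $\alpha$ occurs with negative coefficient has degree at most $-b$. Hence the subalgebra $\lie p\subset\g_K$ generated by the $\g_j$ with $j>-b$ lies, over $\bar K$, in the maximal parabolic subalgebra attached to $\alpha$. In particular $\lie p$ is proper, and it contains $\g_0\supset\fr_0$. For $j\le-b$ we have $L_j\subset u^b\Lambda$ by \eqref{eq:position}. The lemma follows with $a=b/e$.
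\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laurent}]
Take $\fr_0$ from Lemma \ref{lem:etale}, then $L$, $\lie h$ and $\sigma$ from Proposition \ref{prop:sandwich}, and finally $\delta$ from Lemma \ref{lem:parabolic}. Since $t^{d\sigma+\delta}\Lambda\subset\cO M$, we have $n\le d\sigma+\delta$. Set
\[
\mu=\max\Bigl(\sigma-\delta,\ \frac\delta{h-1}\Bigr).
\]
Then $\delta\le(h-1)\mu$ and $\sigma\le h\mu$, whence
\[
n\le(dh+h-1)\mu\le C\mu.
\]

If $\mu=\sigma-\delta$, take $I=\lie h$ and note that $M\subset\lie h_E+t^\sigma L\subset\lie h_E+t^{\sigma-\delta}\Lambda$. Otherwise $\delta>0$. We then take $I=\lie p$ and note that $M\subset L\subset\lie p_E+t^a\Lambda$ with $a\ge\mu$. In both cases $I$ is a proper subalgebra of $\g_K$ containing $K\fr_0=\lie z_B$.

Now return to the ring $k[[t]]$. The images of the elements of $M$ in the free module $\Lambda/(I\cap\Lambda)$ have coordinates of valuation at least $\mu\ge n/C$. These valuations are integers, so $M\subset I+t^{\lceil n/C\rceil}\Lambda$.
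\end{proof}

This also completes the proofs of Theorems \ref{thm:lie}, \ref{thm:main} and \ref{thm:prop}.

\section{Upper bounds for the exponent}\label{sec:upper}

Both constructions in this section rely on the following observation. Let $p\ge d$ and $m\ge1$, and let $M\subset p\g_{\Z_p}$ be a Lie lattice, so that $\exp M$ is a subgroup of the same level by (b). Suppose that $M\supset p^mY$ for a set $Y\subset\g_{\Z_p}$ whose reduction generates the Lie algebra $\g_{\F_p}$. Then
\begin{equation}\label{eq:far}
\exp M\not\subset X_p(m+1)\quad\text{for every }X.
\end{equation}
Indeed, otherwise \eqref{eq:dictionary} would give $Y\subset\Lie X+p\g_{\Z_p}$. But the reduction of $\Lie X\cap\g_{\Z_p}$ is a proper subalgebra of $\g_{\F_p}$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Choose a Chevalley basis of $\g_{\bar\Q}$. Let $p$ be a large prime which splits completely in a number field over which this basis is defined. Then we have a decomposition of $\Z_p$-Lie algebras
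\[
\g_{\Z_p}=(\lie s\otimes\Z_p^f)\oplus\g',
\]
where $\lie s$ is a simple Chevalley algebra over $\Z_p$ of Coxeter number $h_0$. Grade $\lie s=\bigoplus_{j\in\Z/h_0\Z}\lie s_j$ by the height of the roots modulo $h_0$. Thus $\lie s_0$ is the Cartan subalgebra, and $\lie s_1$ is spanned by the root vectors of the simple roots and of the lowest root.

We claim that $[\lie s_1,\lie s_j]=\lie s_{j+1}$ for all $j$. For $j\equiv0$ this holds because no root vanishes on $\lie s_0$ modulo $p$. For $j\equiv-1$ it holds because the simple coroots span $\lie s_0$. For the other $j$, note that a root which is neither simple nor the lowest root is the sum of a root and a simple root, and that the structure constants are units. This proves the claim.

Choose $z=(z_1,\dots,z_f)\in(\Z_p^\times)^f$ with the $z_i^{h_0}$ pairwise distinct modulo $p$. For every $a$, the elements $z^{a+ih_0}$, $0\le i<f$, form a basis of $\Z_p^f$, by the Vandermonde determinant. Consider the Lie lattice
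\[
M=p^m\g'\oplus\sum_{j\ge1}p^{mj}\,\lie s_j\otimes z^j
=p^m\g'\oplus\bigoplus_{j=1}^{fh_0}p^{mj}\,\lie s_j\otimes z^j.
\]
Since $\lie s\otimes\Z_p^f=\bigoplus_{j=1}^{fh_0}\lie s_j\otimes z^j$, the level of $M$ is $p^{fh_0m}$. By the claim, $Y=\g'+\lie s_1\otimes z$ generates $\g_{\Z_p}$. As $M\supset p^mY$, the theorem follows from \eqref{eq:far}.
\end{proof}

We end with a comment on the gap between $h$ and $h^3$. The \emph{length} of a generating set $S$ of the algebra $\Mat_q(\bar\Q)$, $q\ge2$, is the least $\ell$ such that the words of length at most $\ell$ in $S$ span the algebra. Let $\ell(q)$ be the largest possible length. Paz \cite{Pa} conjectured that $\ell(q)\le2q-2$. The best upper bounds known to us are of order $q\log q$ \cite{Sh,Sp}.

\begin{proposition}
We have $\varepsilon_{\SL(3q)}\le1/\ell(q)$. In particular, a bound $\varepsilon_{\SL(N)}\gg1/N$ would imply $\ell(q)\ll q$.
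\end{proposition}

\begin{proof}
Let $S$ be a finite generating set of length $\ell=\ell(q)$. For a suitable large prime $p$ we may view $S$ as a subset of $\Mat_q(\Z_p)$, in such a way that for every $j$ the $\Z_p$-span $W_j$ of the words of length at most $j$ is a direct summand. Then $W_{\ell-1}\ne W_\ell=\Mat_q(\Z_p)$. For $m\ge1$ let $A$ be the ring $\sum_{j\ge0}p^{mj}W_j$. The Lie lattice
\[
M=p\bigl(\lie{sl}_{3q}(\Z_p)\cap\Mat_3(A)\bigr)
\]
has level $p^{m\ell+1}$. It contains $p^{m+1}Y$, where $Y$ consists of the matrices $E_{ij}\otimes w$ with $i\ne j$ and $w\in S\cup\{1\}$. For distinct $i,j,r$ we have $[E_{ij}\otimes w,E_{jr}\otimes w']=E_{ir}\otimes ww'$. So the reduction of $Y$ generates all off-diagonal blocks, and hence $\lie{sl}_{3q}(\F_p)$. By \eqref{eq:far} we get $\nu(m\ell+1)\le m+1$, and it remains to let $m\to\infty$.
\end{proof}

\end{document}
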